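# SPANNING DROPS IN A WEDGE VIA ONE REFLECTION AND GREEN'S FORMULA

Claude

*Autonomous unpublished manuscript*

**Abstract.** Let an embedded surface of constant mean curvature join the faces of a wedge of opening $\alpha$ and meet them in constant angles $\gamma_1$ and $\gamma_2$. McCuan proved that if the surface is of ring type, then $\gamma_1+\gamma_2>\pi+\alpha$. We give a short proof of this theorem which makes no use of the topological type. It shows, moreover, that every such surface is a zone of a sphere.

The proof consists of an integral identity, whose boundary terms vanish by the balancing formula, and of Alexandrov's planar reflection in the single direction of the vertex of the wedge.

## 1. Introduction

A drop of liquid resting against both faces of a wedge in the absence of gravity has a free surface of constant mean curvature, and this surface meets the faces in constant contact angles $\gamma_1$ and $\gamma_2$. When the surface is embedded and avoids the vertex, we call it a *spanner*.

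(The precise assumptions are listed in §2. A spanner is of *ring type* if it is homeomorphic to an annulus.)

Our purpose is to give a simple proof of the following theorem of McCuan [7].

**Theorem 1.** *A wedge of opening $\alpha$ admits no ring-type spanner whose contact angles satisfy $\gamma_1+\gamma_2\le\pi+\alpha$.*

The inequality is sharp, since zones of spheres span the wedge whenever it fails [7]. Embeddedness cannot be dropped, by an example of Wente [12]. McCuan asked whether non-spherical spanners exist, and whether Theorem 1 extends to higher topological type. Our argument answers both questions.

**Theorem 2.** *Every spanner, of any topological type, is a zone of a sphere, and its contact angles satisfy $\gamma_1+\gamma_2>\pi+\alpha$.*

The original proof of Theorem 1 combines reflection about spheres, a maximum principle for the reflected mean curvature, conformal curvature coordinates, a comparison of plane curves, and finally planar reflection. Park [8] later showed that ring-type spanners are spherical.

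For general topology, the earlier results known to us restrict the angles. McCuan announced non-existence for $\gamma_1,\gamma_2\le\pi/2$ in [7], and López [6] treated orthogonal contact by Reilly's formula. Jia, Wang, Xia and Zhang [4] proved non-existence in all dimensions, by a Heintze–Karcher inequality, when
$$|\pi-\gamma_1-\gamma_2|\le\alpha\le\pi-|\gamma_1-\gamma_2|.$$
This is only part of the range in Theorem 1.

Of the ingredients of the original proof we keep only planar reflection. Let $X_3$ and $N_3$ be the components, along the vertex, of the position vector and the outward normal of a spanner $\mathcal S$, and let $k_1,k_2$ be the principal curvatures. Reflection shows that $X_3N_3\ge0$ for a suitable origin (§2). Green's formula shows that
$$\int_{\mathcal S}(k_1-k_2)^2X_3N_3=0$$
(§3). Hence $\mathcal S$ is umbilic.

The model for this argument is Jellett's proof [3] that a closed star-shaped surface of constant mean curvature is round; there the weight is $X\cdot N$. The balancing formula is standard [5] and was applied to spanners by Park [9]. The reflection argument is that of Alexandrov [1], Serrin [10] and Wente [11], and we give it in full in Appendix A. What appears to be new is the use of the weight $X_3N_3$, which has a sign after one reflection and produces boundary terms that balance.

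## 2. Balancing and Reflection of Spanning Drops

Let $\Pi_1$ and $\Pi_2$ be open half planes bounded by the $X_3$-axis, the *vertex*, and making an angle $\alpha\in(0,\pi)$. We call the direction of the vertex *vertical*, denote vertical components by the subscript 3, and write
$$X^*=(X_1,X_2,-X_3).$$
A spanner is a compact connected surface $\mathcal S$ of constant mean curvature $H$, smooth up to its boundary, with the following properties.

**A1.** $\partial\mathcal S=\beta_1\cup\beta_2$, where $\beta_j\subset\Pi_j$ is the boundary of a nonempty bounded open subset $B_j$ of $\Pi_j$. The union $\mathcal S\cup B_1\cup B_2$ is an embedded closed surface. It encloses an open set $\mathcal D$, of volume $V>0$.

**A2.** Near $\bar B_j$, the set $\mathcal D$ lies on one side of $\Pi_j$.

**A3.** Along $\beta_j$, the angle between $\mathcal S$ and $B_j$, measured in $\mathcal D$, is a constant $\gamma_j\in[0,\pi]$.

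NOTE: These are the conditions of [7], except that $B_j$ need not be a disc. The surface may cross the planes away from $\bar B_1\cup\bar B_2$. The drop may adhere to either side of each half plane, so a reentrant wedge is covered as well.

All normals point outward. Let $N$ and $\nu_j$ be the unit normals of $\mathcal D$ on $\mathcal S$ and on $B_j$. Along $\beta_j$, let $n$ and $\mu$ be the unit conormals of $B_j$ and of $\mathcal S$. By A3,
$$N=\sin\gamma_j\,n-\cos\gamma_j\,\nu_j,\qquad \mu=\cos\gamma_j\,n+\sin\gamma_j\,\nu_j. \tag{1}$$
The principal curvatures $k_1,k_2$ are the eigenvalues of $dN$, and $2H=k_1+k_2$. We write $|\beta_j|$ for length and $|B_j|$ for area.

**Lemma 3.** *For any choice of origin on the vertex,*

**(i)** $|\beta_j|\sin\gamma_j=2H|B_j|$ *for* $j=1,2$;

**(ii)** $\int_{\mathcal S}X_3N_3=V$ *and* $\int_{\mathcal S}N_3^2=HV$;

**(iii)** $H>0$ *and* $0<\gamma_1,\gamma_2<\pi$.

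PROOF: For any smooth vector field $Y$, the first variation formula reads
$$\int_{\mathcal S}\operatorname{div}_{\mathcal S}Y=2H\int_{\mathcal S}Y\cdot N+\int_{\partial\mathcal S}Y\cdot\mu. \tag{2}$$
Take $Y$ constant. The divergence theorem gives $\int_{\mathcal S}N=-\sum_j|B_j|\nu_j$ and $\int_{\beta_j}n=0$. Thus (1) and (2) yield the balancing formula
$$\sum_j\bigl(|\beta_j|\sin\gamma_j-2H|B_j|\bigr)\nu_j=0.$$
Since $\nu_1$ and $\nu_2$ are independent, (i) follows.

Next take $Y=X^*$, which is tangent to both half planes. Its divergence is $1$ in space, $0$ within each $\Pi_j$, and $2N_3^2$ along $\mathcal S$. Therefore
$$\int_{\mathcal S}Y\cdot N=V,\qquad \int_{\beta_j}Y\cdot\mu=\cos\gamma_j\int_{\beta_j}Y\cdot n=0,$$
and (2) becomes $\int_{\mathcal S}N_3^2=HV$. The other equality in (ii) is the divergence theorem for the field $(0,0,X_3)$.

Finally, the first equality in (ii) shows that $N_3\not\equiv0$. The second then gives $H>0$, and (i) gives $\sin\gamma_j>0$. ∎

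In particular $\mathcal S$ meets the half planes transversally along its boundary. The usual reflection procedure, with horizontal planes, now gives the following.

**Theorem 4.** *The origin can be placed on the vertex so that $X_3N_3\ge0$ on $\mathcal S$.*

PROOF: See Appendix A.

## 3. Spanners of Arbitrary Type

Two lemmas remain.

**Lemma 5.** *For any choice of origin on the vertex,*
$$\int_{\mathcal S}(k_1-k_2)^2X_3N_3=0.$$

**Lemma 6.** *A spanner contained in a sphere is a zone of that sphere, and $\gamma_1+\gamma_2>\pi+\alpha$.*

Granting these, choose the origin as in Theorem 4. The integrand in Lemma 5 is nonnegative, so it vanishes identically. Since $\int_{\mathcal S}X_3N_3=V>0$, we have $k_1=k_2$ on a nonempty open set. A surface of constant mean curvature is real analytic in its interior, so $k_1=k_2=H>0$ everywhere. Thus $\mathcal S$ lies in a sphere, and Lemma 6 gives Theorem 2, which contains Theorem 1.

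PROOF of Lemma 5: Since $H$ is constant, the intrinsic Laplacian satisfies
$$\Delta X=-2HN,\qquad \Delta N=-(k_1^2+k_2^2)N.$$
By Lemma 3(ii), $\int_{\mathcal S}N_3^2=H\int_{\mathcal S}X_3N_3$. Hence
$$\int_{\mathcal S}(N_3\Delta X_3-X_3\Delta N_3)=\int_{\mathcal S}(k_1^2+k_2^2-2H^2)X_3N_3=\frac12\int_{\mathcal S}(k_1-k_2)^2X_3N_3.$$
By Green's formula, the left side is the sum of the two integrals
$$I_j=\int_{\beta_j}(N_3\,\partial_\mu X_3-X_3\,\partial_\mu N_3).$$
We show that each of them is zero.

Let a dot denote the derivative with respect to arclength on $\beta_j$. Put $T=\dot X$, and define the curvature $\kappa$ by $\dot n=\kappa T$, so that $\dot T=-\kappa n$. By (1), $\dot N=\kappa\sin\gamma_j\,T$. Thus $T$ is a principal direction, $\mu$ is the other one, and
$$\partial_\mu N=(2H-\kappa\sin\gamma_j)\,\mu.$$
Since $\nu_j$ is horizontal, (1) also gives $N_3=n_3\sin\gamma_j$ and $\partial_\mu X_3=\mu_3=n_3\cos\gamma_j$. Consequently,
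$$I_j=\cos\gamma_j\left[\sin\gamma_j\int_{\beta_j}(n_3^2+\kappa X_3n_3)-2H\int_{\beta_j}X_3n_3\right].$$
The second integral equals $|B_j|$ by the divergence theorem. The first equals $|\beta_j|$, because $T_3^2+n_3^2=1$ and so
$$(X_3T_3)^{\cdot}=1-(n_3^2+\kappa X_3n_3).$$
Therefore
$$I_j=\cos\gamma_j\,\bigl(|\beta_j|\sin\gamma_j-2H|B_j|\bigr),$$
which vanishes by Lemma 3(i). ∎

PROOF of Lemma 6: Each $\beta_j$ consists of closed curves lying in a plane section of the sphere, so it is a circle. The two circles are disjoint, and $\mathcal S$ is the zone between them. The zone lies on one side of each plane, and by (1) this is the side $X\cdot\nu_j\le0$. In particular, $\Pi_2$ lies in $\{X\cdot\nu_1<0\}$ and $\Pi_1$ lies in $\{X\cdot\nu_2<0\}$. Hence $\nu_1$ and $\nu_2$ are the outward normals of the convex wedge, and the angle between them is $\pi-\alpha$.

The Gauss map of the sphere carries the two disjoint closed caps bounded by $\beta_1$ and $\beta_2$ onto the sets
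$$\{\xi\in S^2:\ \xi\cdot\nu_j\ge-\cos\gamma_j\},\qquad j=1,2.$$
These are geodesic discs with centers $\nu_j$ and radii $\pi-\gamma_j$. As they are disjoint,
$$(\pi-\gamma_1)+(\pi-\gamma_2)<\pi-\alpha. \qquad ∎$$

REMARK: For parallel planes the normals $\nu_1,\nu_2$ are dependent, and Lemma 3(i) can fail. This is what allows the non-spherical liquid bridges between parallel plates.

## Appendix A. Points of Contact

We use the following classical form of the maximum principle, in coordinates $(s,t)$.

**Lemma 7.** *Let $Q$ be* (a) *an open disc centered at $0$,* (b) *a half of such a disc, or* (c) *its quarter $s,t>0$. Let $L=\sum a_{ik}D_iD_k+\sum b_iD_i$ be uniformly elliptic with bounded coefficients on $Q$. Suppose that $w\in C^2(\bar Q)$ satisfies*
$$Lw=0,\qquad w\ge0,\qquad w(0)=0,\qquad Dw(0)=0.$$
*In case* (c), *suppose also that $D^2w(0)=0$ and that $|a_{12}|\le Ks$ for some constant $K$. Then $w\equiv0$.*

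Cases (a) and (b) follow from E. Hopf's strong maximum principle and boundary point lemma [2, §3.2]. Case (c) is Serrin's corner lemma [10, Lemma 2], applied to half of a small disc tangent to the $s$-axis at $0$ and followed by the strong maximum principle.

PROOF of Theorem 4:

STEP 1. *The plane of reflection.* Call a component of the intersection of $\mathcal D$ with a vertical line a *chord*. The endpoints of a chord lie on $\mathcal S$, since a vertical line through a point of $B_j$ runs within $B_j$ near that point. As in [5], we consider the midpoints of the chords. Place the origin so that the supremum of their heights is $0$. Then
$$X\in\mathcal D,\ X_3>0\quad\Longrightarrow\quad\text{the segment }[X^*,X]\text{ lies in }\mathcal D. \tag{3}$$
Taking limits, the same holds with $\bar{\mathcal D}$ in place of $\mathcal D$. We note three consequences.

**(i)** $N_3\ge0$ on $\mathcal S\cap\{X_3>0\}$.

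**(ii)** $\mathcal D^*\cap\{X_3<0\}\subset\mathcal D$.

**(iii)** If $P$ and $P^*$ lie on $\mathcal S$, then both are interior points or both lie on the same $\beta_j$.

The first two are immediate. For (iii), A2 and transversality show that near $\bar B_j$ the plane of $\Pi_j$ meets $\bar{\mathcal D}$ only in $\bar B_j$. So a vertical segment in $\bar{\mathcal D}$ that meets $\bar B_j$ is contained in $\bar B_j$, while $\mathcal S\cap\bar B_j=\beta_j$.

Now let
$$Z=\{P\in\mathcal S:\ P^*\in\mathcal S\text{ and }N(P)=N(P^*)^*\}$$
be the set where $\mathcal S$ and $\mathcal S^*$ meet with the same outward normal. It is closed, and $Z^*=Z$. We show that it is nonempty and open in $\mathcal S$. Then $Z=\mathcal S$ by connectedness, so $N_3$ is odd under the reflection, and the theorem follows from (i).

STEP 2. *$Z$ is nonempty.* Take chords whose midpoints have heights tending to $0$. Along a subsequence, their lower and upper endpoints converge to points $P$ and $P^*$ of $\mathcal S$.

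If $P=P^*$, then $P$ is a limit of pairs of distinct points of $\mathcal S$ on vertical lines. Hence $N_3(P)=0$, and $P\in Z$.

If $P\ne P^*$, then by (ii) the tangent cone of $\mathcal D$ at $P$ contains that of $\mathcal D^*$. By (iii), these cones are either two half spaces or two dihedral angles of the same opening $\gamma_j$, each with one face along $\Pi_j$. In either case they coincide, and $P\in Z$.

STEP 3. *$Z$ is open.* Let $P\in Z$. By symmetry we may assume $P_3\le0$. Choose Cartesian coordinates $(s,t,y)$ centered at $P$ as follows.

- If $P$ is an interior point, the $y$-axis points along $N(P)$.
- If $P\in\beta_j$, the $y$-axis points along $n(P)$, and $t=-X\cdot\nu_j$.
- If $P_3=0$, then $N_3(P)=0$, so the $y$-axis is horizontal, and we also arrange that $s=-X_3$.

In the second case $N\cdot n=\sin\gamma_j>0$. In view of (iii), the sets $\mathcal D$ and $\mathcal D^*$ are therefore given near $P$ by $y<u(s,t)$ and $y<\hat u(s,t)$ over one and the same domain $\Omega$. This domain is a small disc if $P$ is interior, and a half disc $t>0$ if $P\in\beta_j$. Both $u$ and $\hat u$ solve
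$$\sum A_{ik}(Du)\,D_iD_ku=-2H,\qquad A_{ik}(p)=\frac{(1+|p|^2)\delta_{ik}-p_ip_k}{(1+|p|^2)^{3/2}}.$$
Subtracting the two equations, we find that $w=u-\hat u$ satisfies an equation $Lw=0$ as in Lemma 7, with
$$a_{ik}=\tfrac12\bigl(A_{ik}(Du)+A_{ik}(D\hat u)\bigr).$$
Since $P\in Z$, we have $w(0)=0$ and $Dw(0)=0$.

If $P_3<0$, then $w\ge0$ on $\Omega$ by (ii), and Lemma 7(a) or (b) gives $w\equiv0$.

If $P_3=0$, then $\hat u(s,t)=u(-s,t)$. Thus $w$ is odd in $s$, and $w\ge0$ for $s>0$ by (ii). When $P$ is interior, Lemma 7(b) gives $w\equiv0$.

When $P_3=0$ and $P\in\beta_j$, we check the two additional hypotheses of Lemma 7(c). The coefficient $a_{12}$ is smooth and odd in $s$, so $|a_{12}|\le K|s|$. Oddness of $w$ gives $w_{ss}(0)=w_{tt}(0)=0$. On $t=0$ the contact angle condition reads
$$u_t=-\cot\gamma_j\,\sqrt{1+u_s^2}.$$
Differentiating in $s$ and using $u_s(0)=0$, we obtain $w_{st}(0)=2u_{st}(0)=0$. So again $w\equiv0$.

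In every case $\mathcal S$ and $\mathcal S^*$ coincide near $P$. Hence $Z$ is open, and the proof is complete. ∎
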